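\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rotations reducibility]{A short proof of rotations reducibility for forced circle flows beyond the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

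\begin{abstract}
We give a short proof of a theorem of Krikorian, Wang, You and Zhou: over a base frequency that is not super-Liouvillean, a small analytic perturbation of a constant circle flow is smoothly rotations reducible whenever its fibred rotation number is Diophantine relative to the base. The proof is a single induction, and each step solves one linear equation by a geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$. A rationally independent vector $\omega\in\R^d$ and a real analytic function $f$ on $\T\times\T^d$ define the \emph{quasiperiodically forced (qpf) circle flow}
\[
\dot\theta=f(\theta,\varphi),\qquad \dot\varphi=\omega ,
\]
written $(\omega,f)$. It is \emph{$C^\omega$ linearizable} if an analytic change of coordinates makes $f$ constant.

For $d=1$ the linearization problem is that of circle diffeomorphisms. Arnold \cite{AR} solved it near Diophantine rotations, Herman and Yoccoz \cite{He79,Yo84} removed the smallness assumption, and Yoccoz \cite{Yo02} showed that the Brjuno condition is the sharp one for the local analytic problem.

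From now on $d=2$ and $\omega=(1,\alpha)$ with $\alpha\in\R\setminus\Q$. A flow close to a constant one is still linearizable if the vector formed by $\omega$ and the fibred rotation number is Diophantine \cite{He79}. For Liouvillean $\alpha$, linearization can fail even when $f$ does not depend on $\theta$. One then asks whether the flow is \emph{$C^\infty$ rotations reducible}, that is, smoothly conjugate to some $(\omega,g(\varphi))$. For linear $\mathrm{SL}(2,\R)$ systems, such results were obtained for all irrational $\alpha$ by Avila, Fayad and Krikorian \cite{AFK} and by Hou and You \cite{HoY}. The nonlinear case was treated by Krikorian, Wang, You and Zhou \cite{KWYZ}, whose scheme was later adapted to ultra-differentiable cocycles in \cite{CGYZ}. The purpose of this paper is to prove the theorem of \cite{KWYZ} by a simpler scheme.

Let $1=q_0<q_1<\cdots$ be the distinct denominators of the convergents of $\alpha$. As in \cite{KWYZ}, $\alpha$ is called \emph{not super-Liouvillean} if
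\[
\widetilde U(\alpha)=\sup_{n>0}\frac{\ln\ln q_{n+1}}{\ln q_n}<\infty .
\]
With $|k|=|k_1|+|k_2|$, let $DC_\omega(\gamma,\tau)$ be the set of $\rho\in\R$ such that
\begin{equation}\label{DC}
|\la k,\omega\ra+l\rho|\ge\frac{\gamma}{(|k|+|l|)^\tau}\qquad\text{for all }k\in\Z^2,\ l\in\Z\setminus\{0\}.
\end{equation}
Finally, $\|f\|_{s,r}$ is the supremum of $|f|$ on the complex domain
\[
W_{s,r}=\{(\theta,\varphi):\ |\im\theta|<s,\ |\im\varphi_1|<r,\ |\im\varphi_2|<r\}.
\]

\begin{Theorem}[\cite{KWYZ}]\label{main}
Let $\tilde\rho\in\R$, $\gamma,s,r>0$, $\tau>2$, and let $\widetilde U=\widetilde U(\alpha)$ be finite. There is $\varepsilon=\varepsilon(\tau,\gamma,s,r,\widetilde U,q_1)>0$ with the following property. If $f$ is real analytic, $\|f\|_{s,r}\le\varepsilon$, and the fibred rotation number $\rho_f$ of $(\omega,\tilde\rho+f)$ lies in $DC_\omega(\gamma,\tau)$, then:
\begin{enumerate}
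\item[(a)] $(\omega,\tilde\rho+f)$ is $C^\infty$ rotations reducible;
\item[(b)] $(\omega,\tilde\rho+f)$ is a $C^\infty$ limit of $C^\omega$ linearizable qpf circle flows.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The statement in \cite{KWYZ} does not list $q_1$ among the arguments of $\varepsilon$. Its proof does have this dependence: the smallness condition (4.6) of the arXiv version contains a negative power of a denominator $Q_1$ of $\alpha$. The dependence cannot be removed, because $\widetilde U$ does not control the passage from $q_0$ to $q_1$. Appendix \ref{app} shows that the theorem is false if $\varepsilon$ is required to be independent of $q_1$. The appendix plays no part in the proof of Theorem \ref{main}.
\end{Remark}

The application to mode-locking given in \cite{KWYZ} follows as well.

\begin{Corollary}[\cite{KWYZ}]\label{cor}
Every flow as in Theorem \ref{main} is a $C^\infty$ limit of mode-locked qpf circle flows.
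\end{Corollary}

The proof uses only the standard facts recalled in Section \ref{prelim}. Section \ref{outline} explains how it differs from that of \cite{KWYZ}, and which ideas are borrowed.

\section{Notations and preliminaries}\label{prelim}

\subsection{Continued fraction expansion}
Put $U=\max(\widetilde U,1)$, and let $\|x\|_\T$ be the distance from $x$ to $\Z$. For $0<|j|<q_{n+1}$ one has the classical inequalities $\|j\alpha\|_\T\ge\|q_n\alpha\|_\T\ge(q_n+q_{n+1})^{-1}$. So every denominator $Q$ satisfies
\begin{equation}\label{div}
|\la k,\omega\ra|\ge\frac1{2Q}\qquad\text{for }0<|k|<Q .
\end{equation}
Moreover, if $N>\max(1,\ln q_1)$, then the first denominator $Q\ge N$ satisfies
\begin{equation}\label{gap}
\ln Q\le N^U .
\end{equation}
Indeed, either $Q=q_1$, or $Q=q_{n+1}$ with $n>0$ and $q_n<N$, and then $\ln Q\le q_n^U$.

\subsection{The fibred rotation number and mode-locking}
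Along any orbit of $(\omega,f)$, with $\theta$ lifted to $\R$, the limit $\rho(\omega,f)=\lim_{t\to\infty}\theta(t)/t$ exists. It does not depend on the orbit, and it is continuous in $f$ for the $C^0$ norm \cite{He83}. This is the \emph{fibred rotation number}. Clearly
\begin{equation}\label{minmax}
\min f\le\rho(\omega,f)\le\max f ,
\end{equation}
and $\rho(\omega,f)$ is unchanged by a conjugacy $(\theta,\varphi)\mapsto(\theta+h(\theta,\varphi),\varphi)$ with $h$ periodic. The flow is \emph{mode-locked} if $\rho(\omega,\cdot)$ is constant on a $C^0$ neighbourhood of $f$.

\subsection{Fourier series}
The number $s$ is fixed throughout. For $0<\delta\le1$ write
\[
W_\delta=W_{s/2+\delta,\,\delta},\qquad |G|_\delta=\sup_{W_\delta}|G| .
\]
Let $\cB_\delta$ be the real Banach algebra of bounded holomorphic functions on $W_\delta$ that are $1$-periodic in each variable and real at real points. For $m=(l,k)\in\Z\times\Z^2$ put $|m|=|l|+|k|$ and $e_m=e^{2\pi i(l\theta+\la k,\varphi\ra)}$. For $K\ge1$ we split $G\in\cB_\delta$ as $\widehat G(0)+\cT_KG+\cR_KG$, where
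\[
\cT_KG=\sum_{0<|m|<K}\widehat G(m)e_m,\qquad \cR_KG=\sum_{|m|\ge K}\widehat G(m)e_m .
\]
The first sum has at most $27K^3$ terms. Shifting the contour of integration gives
\begin{equation}\label{term}
|\widehat G(m)e_m|_\delta\le|G|_\delta .
\end{equation}
Since $|e_m|_{\delta/2}=e^{-\pi\delta|m|}|e_m|_\delta$ and $\sum_m e^{-2\delta|m|}=(\coth\delta)^3\le8\delta^{-3}$, it follows that
\begin{equation}\label{tail}
|\cR_KG|_{\delta/2}\le8\delta^{-3}e^{-K\delta}|G|_\delta .
\end{equation}

\section{Outline of the proof}\label{outline}

Put $\rho=\rho_f$ and write the flow as $(\omega,\rho+F)$. Differentiation along it is the operator
\[
X_F=\partial_\omega+(\rho+F)\partial_\theta,\qquad \partial_\omega=\la\omega,\partial_\varphi\ra .
\]
We express the new angle in terms of the old one, $\theta_+=\theta+h(\theta,\varphi)$. Its velocity is exactly
\begin{equation}\label{velocity}
X_F(\theta+h)=\rho+(\partial_\omega+\rho\partial_\theta)h+G,\qquad G=F+F\,\partial_\theta h .
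\end{equation}
This is affine in $h$, so removing all its harmonics with $0<|m|<K$ is a linear problem. Only $\partial_\theta h$ enters $G$, and $\partial_\theta$ kills the harmonics with $l=0$, which carry the Liouvillean divisors. Hence a geometric series solves the problem, for $K$ up to a negative power of $|F|_\delta$. The new perturbation is a Fourier tail of order $e^{-K\delta}$, plus a constant that the rotation number forces to be no larger.

The Liouvillean divisors cost analyticity: if $Q\ge K$ is a denominator, the width in $\varphi$ drops to $1/Q$. We therefore propagate the bound $|F|_\delta\le e^{-(\ln\delta)^2}$, which is enough for smooth convergence. To recover it at width $1/Q$ we need $K=\delta^{-1}(\ln Q)^2$. If $Q$ is the first denominator above $\delta^{-2}$, then \eqref{gap} makes $K$ polynomial in $1/\delta$, well within the range of the geometric series. This is the only use of the hypothesis on $\alpha$.

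In \cite{KWYZ} the scales are selected by the CD bridges of \cite{AFK}, and the perturbation is kept in two parts of different sizes. Each step then consists of a large fibre translation, a finite Newton iteration with variable-coefficient homological equations, and the inverse translation. Here the single linear problem \eqref{velocity} replaces the whole step, and no bridges or splitting are needed. The translations are never undone either. We let the conjugacies diverge and take the limit of their $\theta$-derivatives.

Several ingredients are borrowed. Estimating only the imaginary part of a large translation, on a much thinner strip, is taken from \cite[Lemma 4.1]{KWYZ}; in \cite{CGYZ} this device is attributed to You and Zhou \cite{YZ}. Our geometric series is a relative of the diagonal dominance argument in \cite[Proposition 4.1]{KWYZ}, which treats only the $\theta$-independent part of the coefficient. Exact removal of all nonresonant harmonics in one step appears, as a nonlinear problem, in \cite{Koch,LD,HoY}, and exponentially small remainders from a high cutoff are familiar from Nekhoroshev theory \cite{Po}. Obtaining a conjugacy by integrating an invariant density is classical \cite{He79}.

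\section{The inductive step}

In this section $\rho\in DC_\omega(\gamma,\tau)$ is fixed, and $C=54(\gamma^{-1}+2)$.

\subsection{Basic proposition}

\begin{Proposition}\label{basic}
Let $Q$ be a denominator of $\alpha$, $1\le K\le Q$ and $1/Q\le\delta\le1$. Let $F\in\cB_\delta$ satisfy $CK^{\tau+4}|F|_\delta\le\kappa\le1$. Then there are a real trigonometric polynomial $h$ and a function $G\in\cB_\delta$ with $|G|_\delta\le2|F|_\delta$ such that
\begin{equation}\label{exact}
X_F(\theta+h)=\rho+\widehat G(0)+\cR_KG ,
\end{equation}
\begin{equation}\label{hbound}
|\partial_\theta h|_\delta\le\kappa,\qquad\text{and}\qquad |\im h|\le\kappa\ \text{ on }W_{s/2+\delta,\,1/Q}.
\end{equation}
\end{Proposition}

\begin{proof}
Define a linear operator $L$ on $\cB_\delta$ by
\[
LG=-\sum_{0<|m|<K}\frac{\widehat G(m)e_m}{2\pi i(\la k,\omega\ra+l\rho)},
\qquad\text{so that}\qquad(\partial_\omega+\rho\partial_\theta)LG=-\cT_KG .
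\]
Only terms with $l\ne0$ survive in $\partial_\theta LG$. So \eqref{DC} and \eqref{term} give
\[
|\partial_\theta LG|_\delta\le27\gamma^{-1}K^{\tau+4}|G|_\delta .
\]
Thus the operator $G\mapsto F\,\partial_\theta LG$ has norm at most $1/2$, and the equation
\[
G=F+F\,\partial_\theta LG
\]
has a solution with $|G|_\delta\le2|F|_\delta$. Put $h=LG$. Then \eqref{velocity} becomes \eqref{exact}, and $|\partial_\theta h|_\delta\le\kappa$.

Write $h=u(\varphi)+v(\theta,\varphi)$, where $u$ collects the terms with $l=0$. By \eqref{DC}, \eqref{div} and \eqref{term},
\[
|v|_\delta\le27\gamma^{-1}K^{\tau+3}|G|_\delta,\qquad
|\partial_{\varphi_1}u|_\delta+|\partial_{\varphi_2}u|_\delta\le54\,QK^4|G|_\delta .
\]
Since $u$ is real at real points, the mean value inequality gives $|\im u|\le54K^4|G|_\delta$ when $|\im\varphi_1|,|\im\varphi_2|<1/Q$. Adding the bound for $v$ proves \eqref{hbound}.
\end{proof}

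\subsection{KAM step}
Put
\[
\eta(\delta)=e^{-(\ln\delta)^2},\qquad \kappa(\delta)=C\delta^{-(4U+1)(\tau+4)}\eta(\delta).
\]
Both functions are $O(\delta^p)$ as $\delta\to0$, for every $p$. So we can fix $\delta_0>0$, depending only on $\tau,\gamma,s,r,\widetilde U,q_1$, such that
\begin{equation}\label{delta0}
\delta_0<\min\{10^{-2},\,s/2,\,r,\,(\ln q_1)^{-1/2}\},\qquad \kappa(\delta)\le\delta/4\quad\text{for }0<\delta\le\delta_0 .
\end{equation}

\begin{Lemma}\label{step}
Let $0<\delta\le\delta_0$, and let $F\in\cB_\delta$ satisfy $|F|_\delta\le\eta(\delta)$ and $\rho(\omega,\rho+F)=\rho$. Then there are $0<\delta_+\le\delta^2$ and a real trigonometric polynomial $h$ with
\begin{equation}\label{hstep}
|\partial_\theta h|_\delta\le\kappa(\delta),\qquad |\im h|\le\delta/4\ \text{ on }W_{s/2+\delta,\,\delta_+},
\end{equation}
such that $H=(\theta+h,\varphi)$ conjugates $(\omega,\rho+F)$ to a flow $(\omega,\rho+F_+)$ with $F_+\in\cB_{\delta_+}$, $|F_+|_{\delta_+}\le\eta(\delta_+)$ and $\rho(\omega,\rho+F_+)=\rho$.
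\end{Lemma}

\begin{proof}
Let $Q$ be the first denominator with $Q\ge\delta^{-2}$, and put
\[
\delta_+=1/Q,\qquad K=\delta^{-1}(\ln Q)^2 .
\]
Since $Q\ge10^4$, we have $1\le K\le\sqrt Q\,(\ln Q)^2\le Q$. By \eqref{gap}, $K\le\delta^{-4U-1}$. So Proposition \ref{basic} applies with $\kappa=\kappa(\delta)$. It provides $G$ and $h$, and \eqref{hstep} holds.

As $|\partial_\theta h|_\delta\le1/4$, the map $H$ is an analytic diffeomorphism of $\T\times\T^2$. Let $(\theta_+,\varphi)\in W_{\delta_+}$, so that $|\im\theta_+|<s/2+\delta/4$. By \eqref{hstep}, the map $\theta\mapsto\theta_+-h(\theta,\varphi)$ is a contraction of the closed strip $|\im\theta|\le s/2+\delta/2$ into its interior. Its fixed point is holomorphic in $(\theta_+,\varphi)$ by the implicit function theorem. Hence $H^{-1}$ extends to a holomorphic map $W_{\delta_+}\to W_{\delta/2}$.

By \eqref{exact}, the conjugated flow is $(\omega,\rho+F_+)$ with
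\[
F_+=\widehat G(0)+(\cR_KG)\circ H^{-1}\in\cB_{\delta_+} .
\]
Its rotation number is still $\rho$, so $F_+$ vanishes at some real point by \eqref{minmax}. Therefore $|\widehat G(0)|\le|\cR_KG|_{\delta/2}$. Using \eqref{tail} and $32\delta^{-3}\eta(\delta)\le\kappa(\delta)\le1$, we get
\[
|F_+|_{\delta_+}\le2|\cR_KG|_{\delta/2}\le32\delta^{-3}\eta(\delta)\,e^{-K\delta}\le e^{-(\ln Q)^2}=\eta(\delta_+).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Theorem \ref{main}(a)}
Take $\varepsilon=\eta(\delta_0)/2$, $\rho=\rho_f$ and $F_0=\tilde\rho-\rho+f$. By \eqref{minmax}, $|\tilde\rho-\rho|\le\varepsilon$, so $|F_0|_{\delta_0}\le\eta(\delta_0)$. Iterating Lemma \ref{step} gives sequences $\delta_n,F_n,h_n,H_n$ with $\delta_{n+1}\le\delta_n^2$. In particular $\sum\delta_n\le2\delta_0<s$. Write $\Phi_n=H_{n-1}\circ\dots\circ H_0=(\Theta_n,\varphi)$. Then
\begin{equation}\label{Theta}
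\Theta_0=\theta,\qquad\Theta_{n+1}=\Theta_n+h_n\circ\Phi_n,\qquad X_{F_0}\Theta_n=\rho+F_n\circ\Phi_n .
\end{equation}

On $V_n=W_{s/4,\,\delta_n}$ we have
\[
|\im\Theta_n|<\frac s4+\frac14\sum_{j<n}\delta_j<\frac s2 .
\]
Indeed, if this holds for $n$, then $\Phi_n$ maps $V_{n+1}$ into $W_{s/2,\,\delta_{n+1}}$, where $|\im h_n|\le\delta_n/4$. So it holds for $n+1$. In particular $\Phi_n(V_n)\subset W_{\delta_n}$.

By the chain rule,
\[
\ln\partial_\theta\Theta_n=\sum_{j<n}\ln\bigl(1+(\partial_\theta h_j)\circ\Phi_j\bigr).
\]
The $j$th term is holomorphic on $V_j$ and bounded there by $2\kappa(\delta_j)$. By Cauchy's inequalities, its $C^p$ norm on the real torus is $O(\delta_j^{-p}\kappa(\delta_j))=O(\delta_j)$ for each fixed $p$. So the series converges in $C^\infty$, and $\partial_\theta\Theta_n$ converges in $C^\infty$ to a positive function $w$ with $\int_0^1w(\theta,\varphi)\,d\theta=1$. Put
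\[
\Theta(\theta,\varphi)=\int_0^\theta w(t,\varphi)\,dt=\lim_{n\to\infty}\bigl(\Theta_n(\theta,\varphi)-\Theta_n(0,\varphi)\bigr).
\]
Then $h=\Theta-\theta$ is periodic, and $(\Theta,\varphi)$ is a $C^\infty$ diffeomorphism of $\T\times\T^2$. The limit holds in $C^\infty$, so \eqref{Theta} gives
\[
X_{F_0}\Theta=\lim_{n\to\infty}\bigl(\rho+F_n\circ\Phi_n-\partial_\omega\Theta_n(0,\varphi)\bigr).
\]
Since $F_n\to0$ uniformly, the smooth function $X_{F_0}\Theta$ does not depend on $\theta$. Call it $g(\varphi)$. Then $(\Theta,\varphi)$ conjugates $(\omega,\tilde\rho+f)$ to $(\omega,g(\varphi))$.\qed

\subsection{Proof of Theorem \ref{main}(b)}
The identity $X_{F_0}(\theta+h)=g$ reads
\[
\tilde\rho+f=\frac{g-\partial_\omega h}{1+\partial_\theta h}.
\]
Define $f^{(N)}$ by the right-hand side, with $g$ and $h$ replaced by their Fourier partial sums $g^{(N)}$ and $h^{(N)}$. For large $N$ the denominator is positive, so $f^{(N)}$ is analytic, and $f^{(N)}\to\tilde\rho+f$ in $C^\infty$. Let $u^{(N)}(\varphi)$ be a real trigonometric polynomial with $\partial_\omega u^{(N)}=g^{(N)}-\widehat g(0)$. The analytic diffeomorphism $(\theta+h^{(N)}-u^{(N)},\varphi)$ conjugates $(\omega,f^{(N)})$ to the constant flow $(\omega,\widehat g(0))$.\qed

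\subsection{Proof of Corollary \ref{cor}}
Each conjugacy in part (b) preserves rotation numbers, and acts on vector fields as a homeomorphism for both the $C^0$ and the $C^\infty$ topology. So, as in \cite{KWYZ}, it suffices to approximate a constant flow $(\omega,c)$. Choose $k$ with $\la k,\omega\ra$ close to $c$, and then $b>0$ small. The flow
\[
\dot\theta=\la k,\omega\ra-b\sin2\pi(\theta-\la k,\varphi\ra),\qquad\dot\varphi=\omega
\]
is $C^\infty$ close to $(\omega,c)$. After any perturbation of $C^0$ size less than $b$, the band $|\theta-\la k,\varphi\ra|\le1/4$ is still forward invariant. Hence the rotation number remains $\la k,\omega\ra$.\qed

\appendix

\section{The threshold must depend on the first denominator}\label{app}

There are arbitrarily small $\alpha>0$ with $\widetilde U(\alpha)=1$: take $q_1$ large, and each later partial quotient maximal subject to $q_{n+1}\le e^{q_n}$. So the next proposition shows that $q_1$ cannot be omitted in Theorem \ref{main}. The example is modelled on the adiabatic operators of Fedotov and Klopp \cite{FK}, and the proof complexifies the phase as in \cite{He83,Av}.

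\begin{Proposition}
For each $\tau>2$ there is $\gamma>0$ with the following property. Given $s,r,\varepsilon>0$, for every sufficiently small irrational $\alpha>0$ there is a flow $(\omega,\tilde\rho+f)$ with $\|f\|_{s,r}\le\varepsilon$ and $\rho_f\in DC_\omega(\gamma,\tau)$ that is not $C^\infty$ rotations reducible.
\end{Proposition}

\begin{proof}
For $|c|\le1/2$ put $P_c(y)=\cos(2\pi y+c\sin2\pi y)$, and consider
\begin{equation}\label{model}
\dot x=P_c(\varphi_2)-b\cos2\pi\varphi_1\,\sin2\pi x,\qquad\dot\varphi=\omega .
\end{equation}

\emph{Step 1. If $b>0$ is small and $\alpha$ is small in terms of $b$, then the derivative of the flow \eqref{model} grows exponentially for every $c$.}

Along $\varphi=(t,y+\alpha t)$, the substitution $e^{2\pi ix}=\xi_1/\xi_2$ identifies \eqref{model} with the projective action of
\[
\dot\xi=\pi\begin{pmatrix}iz&b\cos2\pi t\\ b\cos2\pi t&-iz\end{pmatrix}\xi,\qquad z=P_c(y+\alpha t).
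\]
Let $A_{\alpha,c}(y)$ be the time-one matrix of this system; it is entire in $y$. Let $M(z)\in\mathrm{SL}(2,\CC)$ be the time-one matrix when $z\in\CC$ is constant, and let $\lambda(z)\ge1$ be its spectral radius.

We have $\frac d{dt}(|\xi_1|^2-|\xi_2|^2)=-2\pi(\im z)|\xi|^2$. For $z\notin\R$ this excludes eigenvalues of modulus one, so $\lambda(z)>1$. Variation of constants gives
\[
M(\pm1)=-I-\frac{\pi b}2\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(b^2).
\]
So for small $b>0$ we also have $\lambda>1$ near $z=\pm1$.

For real $y$ and small $\delta>0$, write $P_c(y+i\delta)=\cos\psi$, where $\psi=2\pi(y+i\delta)+c\sin2\pi(y+i\delta)$. Then $0<\im\psi<4\pi\delta$, so $\cos\psi$ is either nonreal or equal to $\pm\cosh(\im\psi)$. Hence there is $\delta_*>0$ such that
\begin{equation}\label{hyp}
\lambda(P_c(y+i\delta))>1\qquad\text{for }y\in\R,\ |c|\le1/2,\ 0<\delta\le2\delta_* .
\end{equation}
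The function $\ell_c(\delta)=\int_0^1\ln\lambda(P_c(y+i\delta))\,dy$ is continuous in $(c,\delta)$, and $\ell_c(0)>0$ because $P_c(0)=1$. Decreasing $\delta_*$, we may assume $\min_c\,(2\ell_c(\delta_*)-\ell_c(2\delta_*))>0$.

The Lyapunov exponent
\[
\Lambda_{\alpha,c}(\delta)=\lim_{n\to\infty}\frac1n\int_0^1\ln\|A_{\alpha,c}(y+i\delta+(n-1)\alpha)\cdots A_{\alpha,c}(y+i\delta)\|\,dy
\]
is convex in $\delta$, being a limit of horizontal means of periodic subharmonic functions. Fix $\delta\in\{\delta_*,2\delta_*\}$. At each $\zeta\in\R+i\delta$ choose a basis of unit eigenvectors of $M(P_c(\zeta))$, the expanding one first. By \eqref{hyp}, the two eigenlines are transverse and continuous in $(\zeta,c)$. Also $A_{\alpha,c}(\zeta)\to M(P_c(\zeta))$ uniformly as $\alpha\to0$.

It follows that the matrix of $A_{\alpha,c}(\zeta)$, from the basis at $\zeta$ to the basis at $\zeta+\alpha$, is uniformly $o(1)$-close to a diagonal matrix with entries of moduli $\lambda$ and $\lambda^{-1}$, where $\lambda=\lambda(P_c(\zeta))$. Such a matrix has norm $\lambda+o(1)$, preserves the cone $|\xi_2|\le|\xi_1|$, and multiplies $|\xi_1|$ by $\lambda+o(1)$ in that cone. Thus $\Lambda_{\alpha,c}(\delta)\to\ell_c(\delta)$ uniformly in $c$. By convexity, for small $\alpha$ and all $c$,
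\[
\Lambda_{\alpha,c}(0)\ge2\Lambda_{\alpha,c}(\delta_*)-\Lambda_{\alpha,c}(2\delta_*)>0 .
\]
For real $y$ the matrices lie in $\mathrm{SU}(1,1)$, and the action of $B\in\mathrm{SU}(1,1)$ on the unit circle has maximal derivative $\|B\|^2$. This proves Step 1.

\emph{Step 2. Passing to a finite cover.}

For integers $0\le p<N$, the substitution $x=N\theta-p\varphi_1$ lifts \eqref{model} to the flow $(\omega,p/N+f)$ with
\[
f=\frac1N\bigl(P_c(\varphi_2)-b\cos2\pi\varphi_1\,\sin2\pi(N\theta-p\varphi_1)\bigr).
\]
Choose $N$ large, and then $b\le1/10$ small, so that Step 1 applies and $\|f\|_{s,r}\le\varepsilon$ for all $p$ and $c$. For small $\alpha$ none of these flows is rotations reducible, because the derivative of a flow $(\omega,g(\varphi))$ grows at most linearly.

The rotation number of \eqref{model} is continuous in $c$ and lies within $b$ of
\[
\int_0^1P_c(y)\,dy=-\int_0^1\sin(2\pi y)\sin(c\sin2\pi y)\,dy .
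\]
This integral exceeds $1/5$ at $c=-1/2$ and is less than $-1/5$ at $c=1/2$. So the rotation numbers of the lifted flows fill the $N$ intervals $|\rho-p/N|\le1/(10N)$, whose union is a subset of $[-1,1]$ of measure $1/5$. On the other hand, if $\rho\notin DC_\omega(\gamma,\tau)$, then $\|l\rho+k_2\alpha\|_\T<\gamma(|l|+|k_2|)^{-\tau}$ for some $l\ne0$ and some $k_2$. The set of such $\rho$ in $[-1,1]$ has measure at most
\[
4\gamma\sum_{l\ne0,\ k_2\in\Z}(|l|+|k_2|)^{-\tau}.
\]
This is less than $1/5$ if $\gamma$ is small in terms of $\tau$ alone. Hence one of the lifted flows has $\rho_f\in DC_\omega(\gamma,\tau)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} V.~I. Arnold, Small denominators I. Mappings of the circle onto itself, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem{Av} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. \textbf{215} (2015), 1--54.

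\bibitem{AFK} A. Avila, B. Fayad and R. Krikorian, A KAM scheme for $\mathrm{SL}(2,\R)$ cocycles with Liouvillean frequencies, Geom. Funct. Anal. \textbf{21} (2011), 1001--1019.

\bibitem{CGYZ} H. Cheng, L. Ge, J. You and Q. Zhou, Global rigidity for ultra-differentiable quasiperiodic cocycles and its spectral applications, arXiv:2101.11150.

\bibitem{FK} A. Fedotov and F. Klopp, On the singular spectrum for adiabatic quasi-periodic Schr\"odinger operators on the real line, arXiv:math-ph/0304035.

\bibitem{He79} M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

\bibitem{He83} M. Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, Comment. Math. Helv. \textbf{58} (1983), 453--502.

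\bibitem{HoY} X. Hou and J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, Invent. Math. \textbf{190} (2012), 209--260.

\bibitem{Koch} H. Koch, A renormalization group for Hamiltonians, with applications to KAM tori, Ergodic Theory Dynam. Systems \textbf{19} (1999), 475--521.

\bibitem{KWYZ} R. Krikorian, J. Wang, J. You and Q. Zhou, Linearization of quasiperiodically forced circle flows beyond Brjuno condition, Comm. Math. Phys. \textbf{358} (2018), 81--100. Statements and numbering refer to arXiv:1609.07284.

\bibitem{LD} J. Lopes Dias, Renormalisation of flows on the multidimensional torus close to a KT frequency vector, arXiv:math/0105066.

\bibitem{Po} J. P\"oschel, Nekhoroshev estimates for quasi-convex Hamiltonian systems, Math. Z. \textbf{213} (1993), 187--216.

\bibitem{Yo84} J.-C. Yoccoz, Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne, Ann. Sci. \'Ecole Norm. Sup. \textbf{17} (1984), 333--359.

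\bibitem{Yo02} J.-C. Yoccoz, Analytic linearization of circle diffeomorphisms, in: Dynamical Systems and Small Divisors (Cetraro, 1998), Lecture Notes in Math. \textbf{1784}, Springer, 2002, 125--173.

\bibitem{YZ} J. You and Q. Zhou, Phase transition and semi-global reducibility, Comm. Math. Phys. \textbf{330} (2014), 1095--1113.

\end{thebibliography}

\end{document}
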